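\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eps}{\varepsilon}

\title{Scattered CNFs and a Natural-Proofs Barrier at Depth Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

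\begin{document}
\maketitle

\begin{abstract}
The best lower bound known for depth-$d$ circuits computing an explicit function is $2^{\Omega((n\log n)^{1/(d-1)})}$, due to Li and Zhong (2026). We show that an unconditional barrier sits at exactly this size. For every $d\ge3$ we construct random functions with depth-$d$ circuits of size $2^{O((n\log n)^{1/(d-1)})}$ whose entire truth tables fool constant-depth circuits of quasi-polynomial size. This has two consequences.
\begin{itemize}
\item {\bf Natural proofs:} No $\AC$-natural proof improves the known lower bound, at any depth, by more than a constant factor in the exponent. The previous barrier, by Loff, Sherif, Talebanfard and Ugazio (2026), was $2^{n^{7/(d-5)}}$, which is vacuous for $d\le12$. We answer their main open question up to the factor $\log n$ under the root.
\item {\bf Dispersers:} Some affine and sumset dispersers for entropy $O(\log n)$ have depth-3 circuits of size $2^{O(\sqrt{n\log n})}$. These properties alone therefore cannot give the lower bound needed in Valiant's program.
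\end{itemize}
With bottom fan-in $k\le n^{1-\Omega(1)}$ our depth-3 circuits have top fan-in $2^{O(n\log n/k)}$. It follows that $k=\Theta(\log n)$ is the threshold at which $\AC$-natural proofs stop giving bounds of the form $2^{\Omega(n)}$. The proof rests on an entropy inequality for low-density parity-check codes and on a new criterion for a union of sparse random sets to fool $\AC$.
\end{abstract}

\section{Introduction}

Most lower bounds for depth-3 circuits follow one plan. A small disjunction of CNFs includes a CNF with many satisfying assignments. One shows that such a CNF has some structure, and then chooses a function that is incompatible with this structure. Subcubes \cite{Has86}, $k$-limits \cite{HJP95}, the scarcity of isolated solutions \cite{PPZ99,PPSZ05} and projections \cite{PSZ00} have all been used in this way. Gurumukhani, Paturi, Pudl\'ak, Saks and Talebanfard \cite{GPPST24} added local enumeration to the list, with the aim of passing the bound $2^{\Omega(\sqrt n)}$. The plan raises a basic question.

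\begin{question}
How large a lower bound can be obtained from the structure that a dense CNF is forced to contain?
\end{question}

\noindent{\bf Depth-3 circuit lower bounds.}
The hard function proposed in \cite{GPPST24} was Majority, but Lecomte and Ramakrishnan \cite{LR26} have since shown that it has depth-3 circuits of size $2^{O(\sqrt n)}$. A bound of $2^{\omega(\sqrt n)}$ was then proved for a different function by OpenAI \cite{Ope26}. It was improved by Chukhin \cite{Chu26}, and then by Li and Zhong \cite{LZ26}, who obtained $2^{\Omega((n\log n)^{1/(d-1)})}$ at every fixed depth $d\ge3$. This is still far from the bound $2^{\omega(n/\log\log n)}$ at depth 3, which by Valiant's theorem \cite{Val77} would rule out circuits of linear size and logarithmic depth. Affine dispersers \cite{FGT22} and sumset dispersers \cite{GG26} have been studied as hard functions for this goal. Both are provably hard for restricted models.

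\bigskip
\noindent{\bf Barriers.}
Razborov and Rudich \cite{RR97} observed that lower bounds proved by the Switching Lemma are \emph{$\AC$-natural}: they yield a constant-depth circuit that reads a truth table, rejects all easy functions, and accepts many random ones. Loff, Sherif, Talebanfard and Ugazio \cite{LSTU26} showed the same for most other techniques known at the time. By localizing the generator of Trevisan and Xue \cite{TX13}, they proved that $\AC$-natural proofs cannot exceed $2^{n^{7/(d-5)}}$ at depth $d$. This says nothing for $d\le12$. They asked for a barrier at the lower bound that was then the best known.

\begin{question}[\cite{LSTU26}]\label{q:lstu}
For each $d\ge3$, can functions with depth-$d$ circuits of size $2^{O(n^{1/(d-1)})}$ have truth tables that fool $\AC$?
\end{question}

\subsection{Tests, natural properties and dispersers}

We identify a function $f:\zo^n\to\zo$ with the set $f^{-1}(1)$. A \emph{test} is a circuit with $2^n$ inputs that reads the truth table of $f$. A random function \emph{fools} a test with error $\eps$ if its acceptance probability is within $\eps$ of that of a uniformly random function.

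\bigskip
\noindent{\bf $\AC$-natural property.} A sequence of tests, one for each $n$, of constant depth and size $2^{n^{O(1)}}$, which accept at least a $2^{-O(n)}$ fraction of all functions.

\bigskip
Such a property proves a lower bound against a class of circuits if it rejects every function computed in the class. The following observation shows that this covers the usual disperser arguments.

\begin{proposition}\label{prop:disp}
Let $\cA$ be a family of subsets of $\zo^n$, each of size at least $\log|\cA|+2$. The property of being non-constant on every member of $\cA$ is decided by a test of depth $2$ and size $2|\cA|+1$, and at least half of all functions have it.
\end{proposition}

\begin{proof}
The test is $\bigwedge_{A\in\cA}\big((\bigvee_{x\in A}f(x))\wedge(\bigvee_{x\in A}\neg f(x))\big)$. A uniformly random function is constant on $A$ with probability $2^{1-|A|}\le1/(2|\cA|)$.
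\end{proof}

\subsection{Our contributions}

We answer Question~\ref{q:lstu} with $n\log n$ in place of $n$. The resulting size is that of the lower bound of Li and Zhong.

\begin{theorem}[Main result]\label{thm:main}
Fix integers $d\ge3$ and $a,h\ge1$. For all large $n$ there is a random function $f:\zo^n\to\zo$ such that
\begin{enumerate}
\item $f$ always has a depth-$d$ circuit of size $2^{O((n\log n)^{1/(d-1)})}$, with an OR gate at the top, and
\item $f$ fools every test of depth $h$ and size $2^{n^a}$ with error $n^{-a}$.
\end{enumerate}
The implied constant depends only on $d$, $a$ and $h$.
\end{theorem}

As in \cite{GPPST24}, let $\Sigma_3^k(f)$ be the least number of $k$-CNFs whose disjunction is $f$.

\begin{theorem}\label{thm:width}
Fix $\delta>0$ and integers $a,h\ge1$. For all large $n$ and all $1\le k\le n^{1-\delta}$ there is a random function $f$ that always satisfies $\Sigma_3^k(f)\le2^{O(n\log n/k)}$ and fools every test of depth $h$ and size $2^{n^a}$ with error $n^{-a}$.
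\end{theorem}

The barrier follows.

\begin{corollary}\label{cor:natural}
Fix $d\ge3$, $\delta>0$ and an $\AC$-natural property. For all large $n$, the property holds for some function with a depth-$d$ circuit of size $2^{O((n\log n)^{1/(d-1)})}$. For every $k\le n^{1-\delta}$, it also holds for some function with $\Sigma_3^k(f)\le2^{O(n\log n/k)}$.
\end{corollary}

In particular, no $\AC$-natural proof gives a depth-3 lower bound of $2^{\omega(\sqrt{n\log n})}$. The factor $\log n$ in Theorem~\ref{thm:width} cannot be removed in general. The first half of the next corollary is an easy consequence of a decomposition theorem in \cite{LZ26}, and the second half is new.

\begin{corollary}\label{cor:threshold}
For every $\eps>0$ there is $c>0$ such that, for $k\le c\log n$, some $\AC$-natural property implies $\Sigma_3^k(f)\ge2^{(1-\eps)n}$. For $k=\omega(\log n)$, no $\AC$-natural property implies $\Sigma_3^k(f)\ge2^{\Omega(n)}$.
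\end{corollary}

We prove no new lower bound for an explicit function. We also do not know whether the logarithm in Theorem~\ref{thm:main} is necessary. For unbounded bottom fan-in, the argument of \cite{LZ26} uses exponentially small correlations, and we do not know whether it can be made $\AC$-natural.

We now describe the construction at depth 3. The function $f$ is a union of many independent copies of one random $k$-CNF $S$. This CNF is a random coset of a fixed low-density parity-check code, intersected with random clauses. We need $S$ to be \emph{scattered}: the probability that it contains a given small set $A$ must decay exponentially in $|A|$. Random clauses achieve this when $A$ has large projections on $k$ random coordinates. Subcubes do not, and the role of the code is to exclude every set with small projections. Minimum distance alone would cost a second factor of $\log n$. We avoid this loss by proving that, in a suitable code, the entropies of the coordinates of any distribution of small support add up to a large multiple of its total entropy.

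The union of the copies is not exactly $t$-wise independent, so Braverman's theorem \cite{Bra10} does not apply. We use a hybrid argument in the style of Ajtai and Wigderson \cite{AW85}. The usual analysis needs the unprocessed coordinates to be uniform, and this fails for a union. We show instead that, around a typical union of scattered sets, every gate of a test has only a few ways to change its value. This controls the effect of adding either more scattered sets or truly independent points.

Several ingredients have precedents. Parity-check codes \cite{Gal62} serve as dense CNFs without large projections in \cite{PSZ00,FGT22}. Our entropy inequality is of Brascamp--Lieb type \cite{Fin92,CC09}. Such inequalities were applied to list recovery in \cite{BCDZ25}, and union bounds over matrices of codewords appear in \cite{MRRSW20}. Our analysis of tests uses spread families as in \cite{ALWZ21}, and the branching step of the local search in \cite{DGH02,GPPST24}. It is related in spirit to Rossman's proof that $\AC$ is insensitive to planted cliques \cite{Ros08}.

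\bigskip
\noindent{\bf Dispersers with small depth-3 circuits.}
Golovnev and Gurumukhani \cite{GG26} proved that sumset dispersers need depth $n-o(n)$ in oblivious decision trees with $k$-local queries, for $k=o(\sqrt{n/\log n})$. For $\Sigma_3^k$ circuits there is no such theorem once $k=\omega(\log n)$.

\begin{corollary}\label{cor:disp}
For all large $n$ there is a function with a depth-3 circuit of size $2^{O(\sqrt{n\log n})}$ that is non-constant on $A+B$ whenever $A,B\subseteq\F^n$ have size at least $125n^3$. In particular it is non-constant on every affine subspace of dimension at least $3\log n+7$. For fixed $\delta>0$ and every $k\le n^{1-\delta}$, there is also such a function with $\Sigma_3^k(f)\le2^{O(n\log n/k)}$.
\end{corollary}

Cohen and Tal \cite{CT15} obtained affine extractors at depth 3 using parity gates. Our circuits have only AND and OR gates.

\section{Preliminaries}

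Logarithms and entropies $H(\cdot)$ are to base 2. Circuits have AND and OR gates of unbounded fan-in and negations only at the inputs. Size is the number of gates. A $\Sigma_d$ circuit has depth $d$ and an OR gate at the top, and a $\Pi_d$ circuit has an AND gate at the top. We use two standard facts.

\begin{fact}[see \cite{Has86}]\label{fact:parity}
For fixed $e\ge2$, the parity of $u$ variables and its negation have both $\Sigma_e$ and $\Pi_e$ circuits of size $2^{O(u^{1/(e-1)})}$.
\end{fact}

\begin{fact}[iterated Switching Lemma \cite{Has86,LMN93}]\label{fact:switch}
For every $h$ there is $c_h\ge1$ with the following property. Let $j\ge1$ be an integer and let $G$ have a circuit of depth $h$ and size at most $2^j$. Leave each variable free with probability $1/(c_hj^h)$ and fix the others uniformly. With probability at least $1-2^{-j}$, the restricted function has a decision tree of depth at most $j$.
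\end{fact}

The sensitivity of $G$ at $z$ is the number of single coordinates whose flip changes $G(z)$.

\begin{lemma}\label{lem:sens}
For $G$ as in Fact~\ref{fact:switch}, the fraction of inputs with sensitivity at least $4c_hj^{h+1}$ is at most $2^{1-j}$.
\end{lemma}

\begin{proof}
Generate the restriction by choosing a uniform $z$ and then freeing coordinates. If $z$ has the stated sensitivity, the expected number of free sensitive coordinates is at least $4j$. By Chebyshev's inequality there are more than $j$ of them with probability at least $1/2$. In that case no decision tree of depth $j$ exists.
\end{proof}

The next two definitions apply to any finite set $\Omega$. A test on $\Omega$ has one input for each point, and we evaluate it on subsets of $\Omega$.

\begin{definition}[Scattered sets]
A random set $S\subseteq\Omega$ is \emph{$(T,\eta)$-scattered} with density $\pi>0$ if $\prob(x\in S)=\pi$ for all $x$, and $\prob(A\subseteq S)\le\pi\eta^{|A|-1}$ whenever $2\le|A|\le T$.
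\end{definition}

\begin{definition}[Poisson unions]
For $\alpha\ge0$, let $S[\alpha]$ be the union of independent copies of $S$, the number of copies being Poisson with mean $\alpha/\pi$.
\end{definition}

Each point lies in $S[\alpha]$ with probability $1-e^{-\alpha}$. The union of independent samples of $S[\alpha]$ and $S[\beta]$ is distributed as $S[\alpha+\beta]$. Let $U$ be a uniformly random singleton. It is $(T,\eta)$-scattered for all $T$ and $\eta$, and $U[\alpha]$ contains the points independently. In particular $U[\ln2]$ is a uniformly random subset of $\Omega$.

\section{Expanding Codes and Scattered CNFs}

In this section we construct scattered subsets of $\F^n$ with small circuits.

\begin{definition}[Expanding codes]
A linear code $\cC\subseteq\F^n$ is \emph{$(T,w)$-expanding} if every random variable $X$ supported on at most $T$ points of $\cC$ satisfies
\[
\sum_{j=1}^nH(X_j)\ge w\,H(X).
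\]
\end{definition}

The inequality then holds in every coset of $\cC$ as well. The main lemma of this section is the following.

\begin{lemma}\label{lem:code}
Let $n$ be large, $T\ge n$ and $w\ge2$, and suppose that $s=\lceil72w\log T\rceil\le n$. There is a $(T,w)$-expanding code defined by $s$ parity checks, each on at most $2n/w$ variables.
\end{lemma}

We first use the lemma, and prove it in Section~\ref{sec:codeproof}. Expansion matters because it forces large projections.

\begin{lemma}\label{lem:proj}
Let $A$ be a nonempty set of at most $T$ points in a coset of a $(T,w)$-expanding code, with $w\le n$. Let $P(x)=(x_{j_1},\dots,x_{j_k})$, where $j_1,\dots,j_k\in[n]$ are independent and uniform. Then $\E|P(A)|\ge|A|^{1-\eps}$, where $\eps=e^{-wk/n}$.
\end{lemma}

\begin{proof}
Let $X$ be uniform on $A$, and let $e_i$ be the average of $H(X\mid X_{j_1},\dots,X_{j_i})$ over the indices. Each conditional distribution of $X$ is supported in $A$, so expansion applies to it. The next random coordinate therefore reveals at least a $w/n$ fraction of its entropy on average. Thus $e_{i+1}\le(1-w/n)e_i$ and $e_k\le\eps\log|A|$. Hence $\E\log|P(A)|\ge(1-\eps)\log|A|$, and Jensen's inequality finishes the proof.
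\end{proof}

\subsection{Construction of Scattered Sets}

\begin{proposition}\label{prop:scattered}
Fix $\delta>0$, $d\ge3$ and $c\ge1$. There is a constant $K$ such that the following hold for all large $n$ and $n\le T\le n^c$.
\begin{enumerate}
\item If $K\log n\le k\le n^{1-\delta}$, there is a $(T,\exp(-n^{\delta/2}/8))$-scattered set of density $2^{-O(n\log n/k)}$ that is always the set of satisfying assignments of a $k$-CNF.
\item Let $\sigma=(n\log n)^{1/(d-1)}$. There is a $(T,\exp(-n^{1/(2d)}/8))$-scattered set of density $2^{-O(\sigma)}$ that is computed by a $\Pi_{d-1}$ circuit of expected size $2^{O(\sigma)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) Fix a constant $0<\eps\le e^{-2}$ with $T^\eps\le n^{\delta/2}$. Put
\[
\lambda=n/k,\qquad w=\lambda\ln(1/\eps),\qquad s=\lceil72w\log T\rceil=O(n\log n/k).
\]
For $K$ large we have $s\le n$. Let $\cC$ be the code of Lemma~\ref{lem:code}. Its checks have at most $2n/w\le k$ variables.

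Let $L:\F^n\to\F^r$ be a random linear map, to be specified. A \emph{random constraint} has the form $L(x)\ne z$, where $z\in\F^r$ is uniform and independent of $L$. Draw independent random constraints, their number being Poisson with mean $\lambda2^r$. Let $S$ be the set of points in a uniformly random coset of $\cC$ that satisfy all of them.

One constraint is violated somewhere on a set $A$ with probability $2^{-r}\E|L(A)|$. Hence $S$ has density $\pi=2^{-\operatorname{codim}\cC}e^{-\lambda}\ge2^{-s}e^{-\lambda}$. If a nonempty set $A$ lies in one coset, then
\[
\prob(A\subseteq S)=\pi\exp\big(-\lambda(\E|L(A)|-1)\big),
\]
and otherwise this probability is zero. Since $\lambda T^{-\eps}\ge n^{\delta/2}$, the set $S$ is scattered as claimed provided that
\begin{equation}\label{eq:image}
\E|L(A)|-1\ge|A|\,T^{-\eps}/8\qquad\text{for all $A$ in one coset with }2\le|A|\le T.
\end{equation}
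Take $L$ to be the projection $P$ of Lemma~\ref{lem:proj}. For $2\le|A|\le T$,
\begin{equation}\label{eq:projimage}
\E|P(A)|-1\ge|A|^{1-\eps}-1\ge|A|^{1-\eps}/4\ge|A|\,T^{-\eps}/4,
\end{equation}
so \eqref{eq:image} holds. Each constraint is a clause of width at most $k$, and each parity check is a $k$-CNF.

\medskip
2) Use the same construction with $k=\lceil\sigma^{d-2}\rceil$ and $\delta=1/d$. Then $s$ and $\lambda$ are $O(\sigma)$. By Fact~\ref{fact:parity}, each parity check has a $\Pi_{d-1}$ circuit of size $2^{O(\sigma)}$. For $d=3$ we keep $L=P$, and the expected number of clauses is $\lambda2^k=2^{O(\sigma)}$.

For $d\ge4$ we hash the projection. Let $b=\lceil\sigma\rceil$, and fix a constant $\Delta$ with $T^2b^{-\Delta}\le1/4$. Throw the $k$ positions of $P(x)$ independently into $b$ buckets, and record the parity of each bucket. Do this $\Delta$ times independently, and let $L(x)$ consist of the $r=\Delta b$ parities. If some bucket receives more than $2k/b$ positions, use the zero map instead. By the Chernoff bound this has probability at most $1/4$.

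Two distinct strings in $\F^k$ get the same $b$ parities in one round with probability at most $1/b$. Indeed, once all but one of the positions where they differ are placed, at most one bucket works for the last. So for every $P$ and $|A|\le T$, we have $|L(A)|=|P(A)|$ with probability at least $1/2$. Also $|L(A)|\ge1$ always. Thus \eqref{eq:projimage} implies \eqref{eq:image}.

Each constraint is an OR of $r$ parities or their negations, each on $O(\sigma^{d-3})$ variables. By Fact~\ref{fact:parity} it has a $\Sigma_{d-2}$ circuit of size $2^{O(\sigma)}$. The expected number of constraints is $\lambda2^r=2^{O(\sigma)}$. The conjunction of the constraints and the checks is the required circuit.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:code}}\label{sec:codeproof}

Choose $s$ independent parity checks, each containing every variable independently with probability $1/w$. Since $n/w\ge72\log n$, the Chernoff bound shows that all of them have at most $2n/w$ variables with probability $1-o(1)$.

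We show that the code contains no matrix that is cheap to describe and unlikely to pass the checks. We then extract such a matrix from any violation of expansion.

\subsubsection{Matrices of codewords}

Let $M$ be a $\rho\times n$ matrix over $\F$ with columns $m_1,\dots,m_n$. Write $|\cdot|$ for Hamming weight. The probability that one random check is satisfied by all rows of $M$ is
\[
Z(M)=\E_{\xi\in\F^\rho}(1-2/w)^{|\xi M|}\le\E_{\xi\in\F^\rho}\,e^{-2|\xi M|/w}.
\]
Define
\[
\cost(M)=\sum_{j:\,m_j\ne0}\left(\log(n\rho)+\log\binom{\rho}{|m_j|}\right).
\]
For each $\rho$ we have $\sum_M2^{-\cost(M)}=(1+1/n)^n\le e$. All rows of $M$ lie in the code with probability $Z(M)^s$. By a union bound, with probability at least $1-e/10$, every matrix $M$ with between $1$ and $n$ rows, all in the code, satisfies
\begin{equation}\label{eq:matrix}
s\log\frac1{Z(M)}<\cost(M)+\log(10n).
\end{equation}
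Fix a code $\cC$ with this property and with checks of the required size.

The minimum distance of $\cC$ exceeds $6w$. Indeed, let $M$ be a single nonzero row $v$, and suppose $y=|v|/w\le6$. Then $Z(M)\le(1+e^{-2y})/2\le e^{-y/13}$. So the left side of \eqref{eq:matrix} is at least $5|v|\log n$, whereas $\cost(M)=|v|\log n$. Hence $v\notin\cC$.

\subsubsection{An extremal distribution}

Let $A\subseteq\cC$ with $1\le|A|\le T$. Let $B$ be the maximum of $\sum_{x\in A}\mu(x)^{1/w}$ over product distributions $\mu=\mu_1\times\dots\times\mu_n$ on $\zo^n$. It suffices to prove $B\le1$. For if $X$ is supported in $A$ and $\mu$ is the product of its marginals, Gibbs' inequality gives
\[
H(X)\le\E\log\mu(X)^{-1/w}+\log B=\frac1w\sum_jH(X_j)+\log B.
\]

Suppose that $B>1$, and let $\mu$ attain the maximum. From now on, let $X$ take the value $x\in A$ with probability $\mu(x)^{1/w}/B$. For all positive functions $g_1,\dots,g_n$ on $\zo$,
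\begin{equation}\label{eq:finner}
\E\prod_jg_j(X_j)\le\prod_j\big(\E_{\mu_j}g_j^w\big)^{1/w}.
\end{equation}
This is the maximality of $\mu$, compared with the product distribution whose factors are proportional to $\mu_jg_j^w$.

Apply \eqref{eq:finner} with $g_j(y)=1+\tau y$ for one $j$ and all other factors equal to $1$. Letting $\tau\to0$ from both sides shows that $X_j$ has distribution $\mu_j$. Consequently
\begin{equation}\label{eq:entropy}
\sum_jH(X_j)=\E\log\frac1{\mu(X)}=w\,(H(X)-\log B)\le w\log T.
\end{equation}
The left side is nonnegative, so $H(X)\ge\log B>0$. By complementing coordinates we may assume that $p_j=\mu_j(1)\le1/2$ for all $j$. The set $A$ now lies in a coset of $\cC$.

We claim that $y=\frac1w\sum_jp_j$ is at least $1$. Suppose not. We have $y>0$ because $X$ is not constant. By Markov's inequality, $|X|<3w$ with probability more than $2/3$. By the distance of $\cC$, only one point of $A$ has weight below $3w$. Since all $p_j\le1/2$, that point is $0$. So $|X|$ is either $0$ or more than $6w$, and convexity gives
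\[
\E\,e^{|X|/w}-1\ge y\,(e^6-1)/6.
\]
On the other hand, \eqref{eq:finner} gives $\E\,e^{|X|/w}-1\le e^{2y}-1\le y\,(e^2-1)$. This is a contradiction.

\subsubsection{Sampling a forbidden matrix}

Put $u(r)=\sum_j\min(1,rp_j)$. This function is nondecreasing and concave, with $u(0)=0$, $u(1)\ge w$ and $u\le n$. Let $\rho$ be the largest integer with $u(\rho)\ge w\rho$. Then
\[
1\le\rho\le n,\qquad u(\rho)\le u(\rho+1)<2w\rho,\qquad u(r)\ge wr\quad(0\le r\le\rho).
\]
Let $M$ have $\rho$ independent rows, each the sum of two independent copies of $X$. All its rows lie in $\cC$.

We first bound the cost. The expected number of nonzero columns is at most $2u(\rho)\le4w\rho$, and $\log(n\rho)\le2\log T$. Given its weight, a column is uniform, so $\E\log\binom\rho{|m_j|}\le H(m_j)\le2\rho H(X_j)$. With \eqref{eq:entropy} we get
\[
\E\cost(M)\le10w\rho\log T.
\]

Next we bound $Z(M)$. Fix $\xi$ of weight $r$. Then $\xi M$ is the sum of $2r$ independent copies of $X$. Its $j$th coordinate is $1$ with probability
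\[
q_j=\frac{1-(1-2p_j)^{2r}}2\ge\frac{1-e^{-4}}2\min(1,rp_j).
\]
Apply \eqref{eq:finner} to each of the $2r$ copies in turn, holding the remaining copies fixed. At each step the bound is again a product over $j$ of functions of the $j$th coordinates. This yields
\[
\E\,e^{-2|\xi M|/w}\le\prod_j\big(1-(1-e^{-2})q_j\big)^{1/w}\le e^{-0.4\,u(r)/w}\le e^{-0.4r}.
\]
Averaging over $\xi$ gives $\E Z(M)\le\big((1+e^{-0.4})/2\big)^\rho\le2^{-\rho/4}$. By Jensen's inequality,
\[
\E\left[s\log\frac1{Z(M)}-\cost(M)\right]\ge\frac{s\rho}4-10w\rho\log T\ge8w\log T\ge\log(10n).
\]
So some outcome $M$ violates \eqref{eq:matrix}. Hence $B\le1$, and the lemma is proved.\qed

\section{Analysis of Unions of Scattered Sets}

In this section we prove that scatteredness suffices for fooling tests.

\begin{theorem}\label{thm:fool}
For every $h$ there is an integer $C\ge1$ such that the following holds for all large integers $\ell$. Let $|\Omega|\le2^\ell$, and let $S\subseteq\Omega$ be $(\ell^C,\ell^{-C})$-scattered. Then $S[\ln2]$ fools every test of depth $h$ and size $2^\ell$ with error $1/\ell$.
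\end{theorem}

Throughout the section we use the parameters
\[
t=2\ell,\qquad\kappa_0=1,\qquad J_i=\ell^{3h+8+2i},\quad\kappa_i=24tJ_i\quad(1\le i\le h),\qquad J_*=\ell^2\kappa_h^2.
\]
All of them are polynomial in $\ell$. For large $\ell$ we have $J_i\ge8\kappa_{i-1}$.

\subsection{Approximate Independence and Fragility}

\begin{lemma}\label{lem:indep}
Let $S$ be $(T,\eta)$-scattered, $0<\alpha\le1$ and $\theta=1-e^{-\alpha}$. If $|A|=m\le T$ and $m^2\eta\le\theta/10$, then $\theta^m/2\le\prob(A\subseteq S[\alpha])\le2\theta^m$.
\end{lemma}

\begin{proof}
For nonempty $B\subseteq A$, the numbers of copies of $S$ that meet $A$ exactly in $B$ are independent Poisson variables. Their means $\nu_B$ satisfy
\[
\alpha(1-m\eta)\le\nu_{\{x\}}\le\alpha,\qquad\nu_B\le\alpha\eta^{|B|-1}\quad(|B|\ge2).
\]
By concavity of $1-e^{-\alpha}$, the singletons alone cover $A$ with probability at least $((1-m\eta)\theta)^m\ge\theta^m/2$.

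For the upper bound, let $V$ be the union of the sets $B$ with $|B|\ge2$ that occur. Given $V$, the rest of $A$ is covered with probability at most $\theta^{m-|V|}$. Using $\alpha\le2\theta$,
\[
\E\,\theta^{-|V|}\le\prod_{|B|\ge2}\big(1+\nu_B\theta^{-|B|}\big)\le\exp\Big(2m\sum_{j\ge1}(m\eta/\theta)^j\Big)\le e^{4m^2\eta/\theta}\le2.\qedhere
\]
\end{proof}

We choose $C$ so large that Lemma~\ref{lem:indep} gives
\begin{equation}\label{eq:indep}
\tfrac12\theta^{|A|}\le\prob(A\subseteq S[\alpha])\le2\theta^{|A|}\qquad\text{whenever }\frac1{4J_*}\le\alpha\le1\text{ and }|A|\le(h+2)t,
\end{equation}
with $\theta=1-e^{-\alpha}$. This and everything below apply equally to $U$ in place of $S$.

\begin{definition}[Fragility]
Fix $\alpha>0$. A set $F$ is \emph{$J$-fragile} for a test $g$ if $g(F\cup\Lambda)\ne g(F)$ with probability at least $1/100$ over $\Lambda\sim S[\alpha/J]$.
\end{definition}

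\begin{lemma}\label{lem:fragile}
Let $g$ have depth at most $h$ and size at most $2^\ell$, and let $J\ge\ell^{3h+9}$ be an integer. Then $F\sim S[\alpha]$ is $J$-fragile for $g$ with probability at most $4(2J+1)2^{-\ell^3}$.
\end{lemma}

\begin{proof}
Draw independent $\Lambda_1,\dots,\Lambda_{2J}\sim S[\alpha/J]$. For $z\in\zo^{2J}$, let $F_z=\bigcup_{i:z_i=1}\Lambda_i$ and $G(z)=g(F_z)$. For fixed $\Lambda_i$, each input of $g$ is an OR of variables $z_i$. So $G$ has a circuit of depth $h+1$ and size at most $2^{\ell+2}$. By Lemma~\ref{lem:sens} with $j=\ell^3$, the fraction of $z$ at which $G$ has sensitivity at least $J/200$ is at most $2^{1-\ell^3}$. Among the $z$ of weight exactly $J$, the fraction is at most $2J+1$ times larger.

Now fix $z$ of weight $J$, and let the $\Lambda_i$ be random. Then $F_z\sim S[\alpha]$. Given a fragile $F_z$, each of the $J$ zero coordinates of $z$ is sensitive independently with probability at least $1/100$. The sensitivity is then at least $J/200$ with probability at least $1/2$. Averaging over $z$ gives the bound.
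\end{proof}

\subsection{Covers}

A cover lists the ways in which adding points can change the value of a gate.

\begin{definition}[Cover]
A \emph{$\kappa$-cover} for a gate $g$ at a set $Y$ is a family $\cB$ of nonempty subsets of $\Omega\setminus Y$ such that
\begin{enumerate}
\item $\sum_{B\in\cB}\kappa^{-|B|}\le1$;
\item every $Z\subseteq\Omega$ with $g(Y\cup Z)\ne g(Y)$ contains a member of $\cB$;
\item every $B\in\cB$ with $|B|<t$ satisfies $g(Y\cup B)\ne g(Y)$.
\end{enumerate}
\end{definition}

The main lemma of this section is the following.

\begin{lemma}\label{lem:cover}
Let $\Phi$ be a test of depth at most $h$ and size at most $2^\ell$, and let $1/4\le\alpha\le1$. With probability at least $1-2^{-\ell}$ over $F\sim S[\alpha]$, the output of $\Phi$ has a $\kappa_h$-cover at $F$, and at $F\cup\{x\}$ for every $x$. The members of these covers have size at most $ht+1$.
\end{lemma}

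\subsubsection{Proof of Theorem~\ref{thm:fool} assuming Lemma~\ref{lem:cover}}

Put $\kappa=\kappa_h$, $\beta=(\ln2)/J_*$ and $\theta=1-e^{-\beta}$. For $0\le q\le J_*$, consider the union of independent samples of $S[q\beta]$ and $U[(J_*-q)\beta]$. This is uniform for $q=0$ and is $S[\ln2]$ for $q=J_*$.

Two consecutive hybrids are obtained from the common base $S[q\beta]\cup U[(J_*-q-1)\beta]$ by adding an independent set $\Lambda$. In one hybrid $\Lambda\sim U[\beta]$, and in the other $\Lambda\sim S[\beta]$. One of the two parts of the base has its parameter in $[1/4,1]$. Call that part $F$. Condition on the other part and fix its points to $1$ in the test. Call the resulting test $\Phi$. Except with probability $2^{-\ell}$, the set $F$ has the covers of Lemma~\ref{lem:cover}. Fix such an $F$.

Let $E$ be the set of points $x$ with $\Phi(F\cup\{x\})\ne\Phi(F)$. By conditions 2 and 3, these are exactly the singletons in the cover at $F$. By condition 1, $|E|\le\kappa$. We claim that, for both distributions of $\Lambda$,
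\begin{equation}\label{eq:firstorder}
|E|\theta-3\kappa^2\theta^2\le\prob\big(\Phi(F\cup\Lambda)\ne\Phi(F)\big)\le|E|\theta+2\kappa^2\theta^2.
\end{equation}
For the upper bound, take a union bound over the cover at $F$. The singletons contribute $|E|\theta$. By \eqref{eq:indep} and $\kappa\theta\le1$, the larger members contribute at most $2\kappa^2\theta^2$.

For the lower bound, consider for each $x\in E$ the event that $\Lambda$ contains $x$ but no member of the cover at $F\cup\{x\}$. On this event the value of $\Phi$ changes. By \eqref{eq:indep}, the event has probability at least $\theta-2\kappa\theta^2$, and two such events hold together with probability at most $2\theta^2$. Inclusion--exclusion now gives \eqref{eq:firstorder}.

So consecutive hybrids have acceptance probabilities within $5\kappa^2\theta^2+2^{-\ell}$. Since $\theta\le1/J_*$, the total error is at most $5/\ell^2+J_*2^{-\ell}\le1/\ell$.\qed

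\subsubsection{Proof of Lemma~\ref{lem:cover}}

Call $F$ \emph{good} if it is not $J_i$-fragile for $g(\cdot\cup Z)$, for any gate $g$ of $\Phi$, any $1\le i\le h$ and any set $Z$ of size at most $ht+1$. There are $2^{O(\ell^2)}$ such triples. By Lemma~\ref{lem:fragile}, $F$ is good with probability at least $1-2^{-\ell}$. Fix a good $F$.

The level of a gate is the length of a longest path from it to an input, and literals have level $0$. We prove the following by induction on $i$. The case $i=h$ is the lemma.

\begin{quote}
Every gate of level at most $i$ has a $\kappa_i$-cover, with members of size at most $it+1$, at every set $Y=F\cup Z$ with $|Z|\le(h-i)t+1$.
\end{quote}

For a literal on the point $x$, take the empty family if $x\in Y$, and $\{\{x\}\}$ otherwise. Now let $g$ have level $i\ge1$. Covers and fragility are unchanged when a gate is negated, so we may assume that $g$ is an AND gate. Write $\kappa=\kappa_{i-1}$. By induction, the children of $g$ have $\kappa$-covers at $Y$ and at every set obtained from $Y$ by adding at most $t$ points. Fix these covers.

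\medskip
\noindent{\bf Case 1: $g(Y)=0$.} We branch on a falsified child, as in local search. Start with $Y_0=Y$. Stop at $Y_q$ if $g(Y_q)=1$ or $|Y_q\setminus Y|\ge t$. Otherwise take the first child that is $0$ at $Y_q$, branch over the members $B$ of its cover at $Y_q$, and put $Y_{q+1}=Y_q\cup B$. Let $\cB$ consist of the sets $Y_q\setminus Y$ at which the process stops. They have size at most $it+1$, and condition 3 holds by the stopping rule.

For condition 2, suppose $g(Y\cup Z')=1$. Whenever $Y_q\subseteq Y\cup Z'$, the chosen child is $0$ at $Y_q$ and $1$ at $Y\cup Z'$. So some branch stays inside $Y\cup Z'$, and following such branches leads to a member of $\cB$ inside $Z'$.

For condition 1, the sum of $\kappa^{-|Y_q\setminus Y|}$ over all branches of length $q$ is at most $1$. Each step adds at least one point, so $\sum_{B\in\cB}(2\kappa)^{-|B|}\le\sum_{q\ge1}2^{-q}=1$. Finally $2\kappa\le\kappa_i$.

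\medskip
\noindent{\bf Case 2: $g(Y)=1$.} All children are $1$ at $Y$. Let $\cB'$ consist of all members of size at least $t$ in their covers at $Y$. Let $\cM$ consist of those inclusion-minimal sets $B$ with $g(Y\cup B)=0$ that have size less than $t$. We take $\cB=\cB'\cup\cM$.

Condition 3 is immediate. If $g(Y\cup Z')=0$, then $Z'$ contains a member $B$ of the cover of some child. Either $B\in\cB'$, or $|B|<t$. In the latter case that child is $0$ at $Y\cup B$, so $B$ contains a member of $\cM$. This gives condition 2.

There are at most $2^{\ell+2}$ children, so $\sum_{B\in\cB'}\kappa_i^{-|B|}\le2^{\ell+2}2^{-t}\le1/2$. Put $\gamma=8tJ_i=\kappa_i/3$. Since $\sum_{b\ge1}3^{-b}=1/2$, condition 1 follows if $\cM$ has at most $\gamma^b$ members of each size $b$.

Suppose this fails for some $b$. Choose an inclusion-maximal set $K$ that lies in more than $\gamma^{b-|K|}$ members of $\cM$ of size $b$. Then $m=b-|K|\ge1$. As $K$ is a proper subset of a member of $\cM$, we have $g(Y\cup K)=1$. Let
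\[
\cL=\{B\setminus K:\ K\subseteq B\in\cM,\ |B|=b\}.
\]
By maximality of $K$, every set $V$ lies in at most $\gamma^{-|V|}|\cL|$ members of $\cL$.

For each $W\in\cL$, choose a child that is $0$ at $Y\cup K\cup W$, and let $\cB_W$ be its cover at that set. Draw $\Lambda\sim S[\alpha/J_i]$ and put $\theta=1-e^{-\alpha/J_i}$. Then $1/(8J_i)\le\theta\le1/J_i$, so $\theta\kappa\le1/8$ and $\theta\gamma\ge t$. Let $N$ count the $W\in\cL$ such that $\Lambda$ contains $W$ but no member of $\cB_W$. If $N>0$, then some child is $0$ at $Y\cup K\cup\Lambda$, and so is $g$.

The members of $\cB_W$ are disjoint from $W$. Hence \eqref{eq:indep} gives
\[
\E N\ge\sum_{W\in\cL}\Big(\tfrac12\theta^m-\sum_{B\in\cB_W}2\theta^{m+|B|}\Big)\ge|\cL|\theta^m\big(\tfrac12-2\theta\kappa\big)\ge\tfrac14|\cL|\theta^m.
\]
It also gives
\[
\E N^2\le2\theta^{2m}\sum_{W,W'\in\cL}\theta^{-|W\cap W'|}\le2\theta^{2m}|\cL|\sum_{W\in\cL}\sum_{V\subseteq W}(\theta\gamma)^{-|V|}\le2\theta^{2m}|\cL|^2(1+1/t)^m\le2e\,\theta^{2m}|\cL|^2.
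\]
Thus $\prob(N>0)\ge(\E N)^2/\E N^2\ge1/(32e)>1/100$. So $F$ is $J_i$-fragile for $g(\cdot\cup Z\cup K)$. Since $|Z\cup K|\le ht+1$, this contradicts the goodness of $F$.\qed

\section{Natural Proofs and Dispersers}

We now combine the two previous sections.

\begin{proof}[\bf Proof of Theorems~\ref{thm:main} and~\ref{thm:width}]
Put $\ell=2n^a$, take $C$ from Theorem~\ref{thm:fool}, and let $T=\ell^C$. The sets $S$ of Proposition~\ref{prop:scattered} are $(\ell^C,\ell^{-C})$-scattered for large $n$. So $f=S[\ln2]$ fools the tests with error $1/\ell$. It is a disjunction of copies of $S$, and the expected number of copies is $(\ln2)/\pi$.

With part 2 of the proposition, $f$ has a $\Sigma_d$ circuit of expected size $2^{O(\sigma)}$. With part 1, it is a disjunction of $2^{O(n\log n/k)}$ $k$-CNFs in expectation. By Markov's inequality, the relevant quantity is at most $\ell$ times its expectation with probability at least $1-1/\ell$. Conditioning on this event raises the error to at most $2/\ell=n^{-a}$.

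It remains to treat $k<K\log n$ in Theorem~\ref{thm:width}. Here every function has $\Sigma_3^k(f)\le2^n\le2^{Kn\log n/k}$, so a uniformly random function works.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:natural}]
Let the test $\Phi$ accept at least a $2^{-cn}$ fraction of the functions on $n$ variables, where $c$ is an integer. As in \cite{RR97}, define a test on functions of $(c+1)n$ variables that accepts if some fixing of the last $cn$ variables gives a function accepted by $\Phi$. It has constant depth and size $2^{n^{O(1)}}$, and it accepts a uniformly random function with probability at least $1-1/e$. It therefore accepts some function in the support of the distribution of Theorem~\ref{thm:main}, and likewise for Theorem~\ref{thm:width}. Fixing variables increases neither circuit size nor $\Sigma_3^k$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:threshold}]
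The second statement follows from Corollary~\ref{cor:natural}, applied with bottom fan-in $\min(k,\lfloor\sqrt n\rfloor)$.

For the first, let $\cl_k(A)$ be the set of points $x$ such that, on every set of at most $k$ coordinates, $x$ agrees with some point of $A$. Li and Zhong \cite[Theorem 2.1]{LZ26} proved the following. For every $\gamma>0$ there is $K$ such that the satisfying assignments of any $k$-CNF on $n$ variables are a disjoint union of at most $2^{\gamma n}$ sets $\cl_k(A)$ with $|A|\le2^{Kk}\log(n+1)$.

Assume $\eps<1$, and take $\gamma=\eps/4$ and $c=1/(2K)$. Then $|A|\le n$ for large $n$. Let $\cA$ consist of all sets $\cl_k(A)$ with $|A|\le n$ that have at least $2^{\gamma n}$ points, together with all subcubes of dimension $\lceil\gamma n\rceil$. We have $|\cA|\le2^{O(n^2)}$, so Proposition~\ref{prop:disp} gives an $\AC$-natural property. A function with this property has at least $2^{(1-\gamma)n-1}$ ones, and every $k$-CNF that implies it has at most $2^{2\gamma n}$ satisfying assignments. Hence $\Sigma_3^k(f)\ge2^{(1-3\gamma)n-1}\ge2^{(1-\eps)n}$.
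\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:disp}]
Put $r=5n$. Let $\cA$ consist of the sets $A'+B'$ with $|A'|=|B'|=r$ and $|A'+B'|=r^2$. There are at most $2^{10n^2}$ of them, each of size $25n^2$. By Proposition~\ref{prop:disp} and Corollary~\ref{cor:natural}, some function of the stated complexity is non-constant on all of them.

If $|A|,|B|\ge r^3$, then $A+B$ contains a member of $\cA$. To see this, take any $A'\subseteq A$ of size $r$. Choose $b_1,\dots,b_r\in B$ one at a time with $b_i\notin\{b_1,\dots,b_{i-1}\}+A'+A'$. Fewer than $r^3$ points are excluded at each step, and the resulting $r^2$ sums are distinct. Finally, an affine subspace $v+V$ is the sumset $V+(v+V)$.
\end{proof}

\section{Conclusion}

At every depth $d\ge3$, circuits of size $2^{O((n\log n)^{1/(d-1)})}$ compute functions that constant-depth tests cannot tell from random. A proof of an asymptotically better exponent must therefore rely on a property that is rare, or that such tests cannot recognize. Two questions remain.

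\begin{enumerate}
\item Is the logarithm in Theorem~\ref{thm:main} necessary? An $\AC$-natural proof of the lower bound of \cite{LZ26} would show that it is, and would give a negative answer to the literal form of Question~\ref{q:lstu}.
\item Can depth-3 circuits of size $2^{n^{1/2+o(1)}}$ compute exactly $n^c$-wise independent functions, for every constant $c$? This would extend the barrier to arguments based on exponentially small correlations.
\end{enumerate}

\begin{thebibliography}{MRRSW20}
\small
\bibitem[ALWZ21]{ALWZ21} R. Alweiss, S. Lovett, K. Wu and J. Zhang. Improved bounds for the sunflower lemma. \emph{Annals of Mathematics}, 194(3), 2021.
\bibitem[AW85]{AW85} M. Ajtai and A. Wigderson. Deterministic simulation of probabilistic constant depth circuits. FOCS 1985.
\bibitem[BCDZ25]{BCDZ25} J. Brakensiek, Y. Chen, M. Dhar and Z. Zhang. Combinatorial bounds for list recovery via discrete Brascamp--Lieb inequalities. Preprint, 2025.
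\bibitem[Bra10]{Bra10} M. Braverman. Polylogarithmic independence fools $\AC$ circuits. \emph{J. ACM}, 57(5), 2010.
\bibitem[CC09]{CC09} E. Carlen and D. Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geometric and Functional Analysis}, 19, 2009.
\bibitem[Chu26]{Chu26} N. Chukhin. Preprint, 2026. Cited as reported in \cite{LZ26}.
\bibitem[CT15]{CT15} G. Cohen and A. Tal. Two structural results for low degree polynomials and applications. RANDOM 2015.
\bibitem[DGH+02]{DGH02} E. Dantsin, A. Goerdt, E. Hirsch, R. Kannan, J. Kleinberg, C. Papadimitriou, P. Raghavan and U. Sch\"oning. A deterministic $(2-2/(k+1))^n$ algorithm for $k$-SAT based on local search. \emph{Theoretical Computer Science}, 289(1), 2002.
\bibitem[FGT22]{FGT22} P. Frankl, S. Gryaznov and N. Talebanfard. A variant of the VC-dimension with applications to depth-3 circuits. ITCS 2022. arXiv:2111.09671.
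\bibitem[Fin92]{Fin92} H. Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Annals of Probability}, 20(4), 1992.
\bibitem[Gal62]{Gal62} R. Gallager. Low-density parity-check codes. \emph{IRE Transactions on Information Theory}, 8(1), 1962.
\bibitem[GG26]{GG26} A. Golovnev and M. Gurumukhani. Sumset structure in local computation. arXiv:2609.22732, 2026.
\bibitem[GPPST24]{GPPST24} M. Gurumukhani, R. Paturi, P. Pudl\'ak, M. Saks and N. Talebanfard. Local enumeration and Majority lower bounds. CCC 2024. arXiv:2403.09134.
\bibitem[H{\aa}s86]{Has86} J. H{\aa}stad. Almost optimal lower bounds for small depth circuits. STOC 1986.
\bibitem[HJP95]{HJP95} J. H{\aa}stad, S. Jukna and P. Pudl\'ak. Top-down lower bounds for depth-three circuits. \emph{Computational Complexity}, 5(2), 1995.
\bibitem[LMN93]{LMN93} N. Linial, Y. Mansour and N. Nisan. Constant depth circuits, Fourier transform, and learnability. \emph{J. ACM}, 40(3), 1993.
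\bibitem[LR26]{LR26} V. Lecomte and P. Ramakrishnan. Optimal shallow circuits for Majority. arXiv:2609.34029, 2026.
\bibitem[LSTU26]{LSTU26} B. Loff, S. Sherif, N. Talebanfard and F. Ugazio. The Switching Lemma shows what the Switching Lemma cannot prove: an unconditional natural-proofs barrier. arXiv:2606.12631, 2026.
\bibitem[LZ26]{LZ26} X. Li and Y. Zhong. Short point lists for CNFs and stronger constant-depth circuit hardness. arXiv:2610.27127, 2026.
\bibitem[MRRSW20]{MRRSW20} J. Mosheiff, N. Resch, N. Ron-Zewi, S. Silas and M. Wootters. LDPC codes achieve list decoding capacity. FOCS 2020.
\bibitem[Ope26]{Ope26} OpenAI. Beyond the square-root exponent for depth-three Boolean circuits. Preprint, September 2026.
\bibitem[PPSZ05]{PPSZ05} R. Paturi, P. Pudl\'ak, M. Saks and F. Zane. An improved exponential-time algorithm for $k$-SAT. \emph{J. ACM}, 52(3), 2005.
\bibitem[PPZ99]{PPZ99} R. Paturi, P. Pudl\'ak and F. Zane. Satisfiability coding lemma. \emph{Chicago Journal of Theoretical Computer Science}, 1999.
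\bibitem[PSZ00]{PSZ00} R. Paturi, M. Saks and F. Zane. Exponential lower bounds for depth three Boolean circuits. \emph{Computational Complexity}, 9(1), 2000.
\bibitem[Ros08]{Ros08} B. Rossman. On the constant-depth complexity of $k$-clique. STOC 2008.
\bibitem[RR97]{RR97} A. Razborov and S. Rudich. Natural proofs. \emph{Journal of Computer and System Sciences}, 55(1), 1997.
\bibitem[TX13]{TX13} L. Trevisan and T. Xue. A derandomized switching lemma and an improved derandomization of $\AC$. CCC 2013.
\bibitem[Val77]{Val77} L. Valiant. Graph-theoretic arguments in low-level complexity. MFCS 1977.
\end{thebibliography}

\end{document}
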